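# The Universality Spectrum: Continuum Many Classes of Simple Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $r\ge3$ let $T_r$ be the theory of the generic $r$-uniform hypergraph with no clique of size $r+1$. We prove that the existence of universal models for these simple theories is completely independent. For any set $S$ of arities and any regular uncountable $\lambda$, it is consistent that $T_r$ has a universal model in $\lambda$ exactly when $r\in S$. Hence the universality order embeds $(\mathcal P(\omega),\subseteq)$ and has $2^{\aleph_0}$ classes, already among $\aleph_0$-categorical supersimple theories of rank one. We also separate the random hypergraphs by arity.

## §0 Introduction

If $2^{<\lambda}=\lambda>|T|$, then $T$ has a universal model in $\lambda$. When GCH fails the answer depends on $T$, and Shelah proposed using this dependence to classify theories. This leads to the universality order $\le_{\rm univ}$; see 1.1 and the surveys [Dž], [Sh1151].

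So far the simple theories have appeared on the existence side, and as a block. Universal graphs were forced in [Sh175], [Sh175a], and Mekler [M] extended this to classes with enough amalgamation. The method of [Sh457, §4] was designed for all simple theories, and it gives each of them a small universal family in [Sh500], [DžSh614]. On the other side there are non-existence theorems for linear orders [KjSh409] and for $T_{\rm feq}$ ([Sh457, §2], [Sh1164]). The last paper asks whether simplicity is the dividing line. Closest to our work, Shelah and Steprāns [ShSt] obtained a universal graph on $\omega_1$ with no universal function into $\omega$. We know of no earlier separation of two $\aleph_0$-categorical simple unstable theories.

We show that the simple theories split into as many classes as possible. Let $R_k$ be the theory of the random $k$-uniform hypergraph. In both theorems assume GCH, and let $\lambda<\chi$ be regular and uncountable.

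**Theorem A.** *For every $S\subseteq\{3,4,\dots\}$ there is a cardinal preserving forcing extension in which $2^{\aleph_0}=2^\lambda=\chi$, every $R_k$ has a universal model in $\lambda$, and*
$$
{\rm univ}(\lambda,T_r)=1\ \text{ for } r\in S,\qquad {\rm univ}(\lambda,T_r)=2^\lambda\ \text{ for } r\notin S .
$$

**Theorem B.** *For every $k\ge2$ there is such an extension in which $R_k$ has a universal model in $\lambda$, while no theory of cardinality $\le\lambda$ with the $k$-independence property has one.*

It follows in ZFC that $\le_{\rm univ}$ embeds $\mathcal P(\omega)$ (5.3). This is the counterpart, for universality, of the theorems of Malliaris and Shelah that Keisler's order has infinitely many classes [MaSh1], and indeed continuum many [MaSh2]. The $T_r$ are the theories used in [MaSh1]. Here they form an antichain.

In §1 we define the theories, and in §2 we prove a finite lemma from the hypergraph container and removal theorems. In §3 we force a universal hypergraph. The plan of that section, embedding models into almost disjoint sets with a delay, is that of [Sh175a] and [M]. The main new argument is in §4, where we show that this forcing does not embed hypergraphs it was not designed for. There we build many alternative extensions with a common past and count how many survive. The count resembles the type counting for $k$-dependent theories in [CPT]. The theorems are deduced in §5.

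## §1 The order and the theories

**1.1 Definition:**
1) For a class $\mathbf K$, ${\rm univ}(\lambda,\mathbf K)$ is the least size of a family of members of cardinality $\lambda$ such that every member of cardinality $\lambda$ embeds into one of them. For a complete theory we use its models and elementary embeddings.

2) For countable complete theories, $T\le_{\rm univ}T'$ means that in every forcing extension and for every uncountable $\lambda$, ${\rm univ}(\lambda,T')=1$ implies ${\rm univ}(\lambda,T)=1$.

**1.2 Definition:**
1) A *hypergraph* is a set with a family of finite subsets, its edges. It is an *$r$-graph* if all edges have size $r$. Embeddings preserve edges and non-edges.

2) An *$r$-simplex* is a set of $r+1$ vertices all of whose $r$-element subsets, its *sides*, are edges. An $r$-graph is *simplex-free* if it has no $r$-simplex.

3) For $E\subseteq\{2,3,\dots\}$ and $S\subseteq E\setminus\{2\}$, let $\mathbf K_{E,S}$ be the class of hypergraphs whose edges have sizes in $E$ and which have no $r$-simplex for $r\in S$.

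4) $T_S$ is the theory of the Fraïssé limit of the finite members of $\mathbf K_{S,S}$, with one $r$-place relation for each $r\in S$. We put $T_r=T_{\{r\}}$. The theory $R_k$ is obtained in the same way from $\mathbf K_{\{k\},\emptyset}$.

5) $T$ has the *$k$-independence property*, ${\rm IP}_k$, if some formula $\varphi(\bar x^0,\dots,\bar x^k)$ realizes every $(k+1)$-partite $(k+1)$-graph on suitable tuples in a model of $T$. Equivalently, $T$ is not $k$-dependent [CPT].

We often use the following, for $r\ge3$:

$(*)$ Any three vertices of an $r$-simplex lie in a side. So the sides containing two given vertices cover the simplex.

**1.3 Claim:** Let $\lambda$ be uncountable.

1) $T_S$ is $\aleph_0$-categorical and supersimple of SU-rank one. Also ${\rm univ}(\lambda,T_S)={\rm univ}(\lambda,\mathbf K_{S,S})$, and similarly for $R_k$.

2) If $S\subseteq S'$, *then* ${\rm univ}(\lambda,T_S)\le{\rm univ}(\lambda,T_{S'})$.

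3) If $T$ has ${\rm IP}_k$ and $|T|\le\lambda$, *then* ${\rm univ}(\lambda,R_{k+1})\le{\rm univ}(\lambda,T)$.

*Proof:* 1) The finite members are closed under free amalgamation, and there are finitely many of each size. So $T_S$ is $\aleph_0$-categorical and eliminates quantifiers. Every infinite member of $\mathbf K_{S,S}$ extends to a model of $T_S$ of the same cardinality, which gives the equality.

Let $M,A,B,C$ be disjoint, and take members of the class on $M\cup A\cup B$, $M\cup A\cup C$ and $M\cup B\cup C$ which agree on the overlaps. By $(*)$ their union is in the class. So disjointness over the base satisfies the independence theorem, and the criterion of [KP] applies. For $T_r$ this is due to Hrushovski [H].

2) Delete the edges whose size is not in $S$.

3) For $M\models T$, define a $(k+1)$-graph $W_M$ whose vertices are the sequences $(\bar b^0,\dots,\bar b^k)$ of tuples from $M$ of the appropriate lengths. A set of $k+1$ vertices is an edge if, for each of its enumerations $b_0,\dots,b_k$, we have $M\models\varphi(\bar b^0_0,\dots,\bar b^k_k)$. By ${\rm IP}_k$, each $(k+1)$-graph on $\lambda$ embeds into $W_M$ for some $M$ of cardinality $\lambda$. Elementary embeddings $M\to M'$ induce embeddings $W_M\to W_{M'}$. $\square_{1.3}$

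## §2 Tests for finite hypergraphs

Fix $r\ge3$.

**2.1 Definition:** A *test of width $K$* consists of a finite set $X=X_1\sqcup\dots\sqcup X_K$ and a finite nonempty family $\langle(Y_z,H_z):z\in Z\rangle$. Here $Y_z\subseteq X$ has exactly one point in each $X_i$, and $H_z$ is a simplex-free $r$-graph on $Y_z$.

The test is *sparse* if $|Y_z\cap Y_{z'}|<r$ for $z\ne z'$. The *score* of an $r$-graph $W$ on $X$ is the proportion of $z\in Z$ for which $W$ induces $H_z$ on $Y_z$.

**2.2 Fact:** For every $\varepsilon>0$ and all large $N$, there is a family of at most $2^{\varepsilon N^r}$ simplex-free $r$-graphs on $N$ given vertices with the following property. Every simplex-free $r$-graph on these vertices is included in a member of the family after deleting at most $\varepsilon N^r$ edges.

*Proof:* The removal lemma ([G], [NRS], [RS]) gives $\varepsilon'>0$ such that an $r$-graph on $N$ vertices with at most $\varepsilon'N^{r+1}$ simplices can be made simplex-free by deleting at most $\varepsilon N^r$ edges. The container theorem ([BMS], [ST]) gives, for large $N$, at most $2^{\varepsilon N^r}$ $r$-graphs, each with at most $\varepsilon'N^{r+1}$ simplices, such that every simplex-free $r$-graph is included in one of them. Apply the removal lemma to each of these. $\square_{2.2}$

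**2.3 Lemma:** Let $L\ge1$, $K=(r+1)L$ and $\delta=2^{-L^r}$.

1) There is a test of width $K$ on which every $r$-graph has score at most $\delta$.

2) There is a sparse test of width $K$ on which every simplex-free $r$-graph has score at most $3\delta$.

*Proof:* Divide $\{1,\dots,K\}$ into $r-1$ blocks of size $L$ and $L$ pairs. Let $\mathcal H$ consist of the $r$-graphs with exactly the following edges:

(a) every set formed by one of the pairs and one point from each of $r-2$ different blocks;

(b) for each transversal $t$ of the blocks and each pair $\{a,b\}$, exactly one of $t\cup\{a\}$ and $t\cup\{b\}$.

Then $|\mathcal H|=1/\delta$. By $(*)$, a simplex in such a hypergraph would have the form $t\cup\{a,b\}$, which (b) excludes. So the members of $\mathcal H$ are simplex-free, while the union of any two distinct members has a simplex.

1) Let each $X_i$ be a singleton, and let $H_z$ range over $\mathcal H$.

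2) Let $n$ be a large prime and $X_i=\{i\}\times\mathbb F_n$. Let $Z$ be the set of polynomials over $\mathbb F_n$ of degree $<r$, and put $Y_z=\{(i,z(i)):1\le i\le K\}$. Then $|Z|=n^r$, and the $Y_z$ pairwise share fewer than $r$ points. Choose the $H_z$ independently and uniformly from $\mathcal H$, transported to $Y_z$.

Fix a simplex-free $W_0$ on $X$. For each $z$, at most one choice of $H_z$ is included in $W_0$. By Chernoff's inequality, the probability that $H_z\subseteq W_0$ for more than $2\delta n^r$ values of $z$ is at most $e^{-\delta n^r/3}$.

Apply 2.2 with $N=Kn$ and $\varepsilon=\delta/(3K^r)$. The family has at most $2^{\delta n^r/3}$ members. So for some choice of the $H_z$, each member includes at most $2\delta n^r$ of them. Any simplex-free $W$ is included in a member up to $\delta n^r/3$ edges, and each edge lies in at most one $Y_z$. Hence $W$ includes at most $3\delta n^r$ of the $H_z$. $\square_{2.3}$

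## §3 Forcing a universal hypergraph

**3.1 Hypothesis:**

(a) $E,S$ are as in 1.2(3). "Legal" means "in $\mathbf K_{E,S}$".

(b) $\lambda<\chi$ are regular and uncountable, and $\chi^\lambda=\chi$.

(c) For $\alpha<\chi$ we have $A_\alpha=B_\alpha\times a_\alpha$, where $B_\alpha\in[\lambda]^\lambda$ and $a_\alpha\in[\omega]^{\aleph_0}$. For $\alpha\neq\alpha'$, both $B_\alpha\cap B_{\alpha'}$ and $a_\alpha\cap a_{\alpha'}$ are finite.

Members of $\lambda\times\omega$ are called *points*. The *level* of $(\xi,n)$ is $\xi$.

**3.2 Remark:** Baumgartner [B, §6] proved that under GCH, for regular uncountable $\lambda<\chi$, there is an extension with the same cardinals and cofinalities in which $2^\lambda=\chi$ and such sets $B_\alpha$ exist. Adding $\chi$ Cohen reals then supplies the $a_\alpha$.

**3.3 Definition:** We define $P_\zeta$ by induction on $\zeta\le\chi$. Each $\alpha<\chi$ is either a *free* or an *embedding* coordinate. A free coordinate comes with an arity $r_\alpha\ge3$. An embedding coordinate comes with the following.

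($\alpha$) For each $s\subseteq\lambda$ with $|s|\in E$, a countable maximal antichain $I_{\alpha,s}$ of $P_\alpha$, whose members are labelled positive or negative. Let $\dot G_\alpha$ name the hypergraph on $\lambda$ whose edges are the $s$ for which a positive member of $I_{\alpha,s}$ is in the generic filter. We demand that $\dot G_\alpha$ is forced to be legal.

($\beta$) A strictly increasing $\ell_\alpha:\lambda\to B_\alpha$ such that all points in members of $I_{\alpha,s}$ have level $<\ell_\alpha(\max s)$.

A condition $p\in P_\zeta$ consists of:

(a) a legal hypergraph $U^p$ on a finite set $u^p$ of points;

(b) a finite $w^p\subseteq\zeta$;

(c) for each free $\alpha\in w^p$, a simplex-free $r_\alpha$-graph $h^p_\alpha$ on a finite subset of $\lambda$;

(d) for each embedding coordinate $\alpha\in w^p$, a finite partial function $f^p_\alpha$ from $\lambda$ to $u^p$, with $f^p_\alpha(i)\in\{\ell_\alpha(i)\}\times a_\alpha$.

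A *task* of $p$ is a pair $(\alpha,s)$ with $s\subseteq{\rm Dom}f^p_\alpha$ and $|s|\in E$. Its *image* is $f^p_\alpha[s]$. We require:

(e) for each task $(\alpha,s)$, $p$ extends a member of $I_{\alpha,s}$, called its *witness*, and the witness is positive iff the image is an edge of $U^p$.

Here $q$ *extends* $p$ if $w^p\subseteq w^q$, the hypergraphs of $p$ are induced subhypergraphs of the corresponding ones of $q$, and for every embedding coordinate $\alpha\in w^p$,
$$
f^p_\alpha\subseteq f^q_\alpha\quad\text{and}\quad {\rm Rang}f^q_\alpha\cap u^p={\rm Rang}f^p_\alpha .
$$
So new values of an old function avoid the points of $p$. We write $P=P_\chi$. For free $\beta$, let $\dot H_\beta$ name the union of the generic $h_\beta$'s, a simplex-free $r_\beta$-graph on $\lambda$.

Let $p{\restriction}\beta$ be obtained by dropping the coordinates $\ge\beta$ and keeping $U^p$. Let $p|\xi$ be obtained by dropping the points of level $\ge\xi$, restricting $U^p$ and the $f^p_\alpha$ accordingly. We say that $p$ is *below* $\xi$ if $p=p|\xi$.

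**3.4 Fact:** Let $p\in P_\zeta$.

1) If $q\in P_\beta$ extends $p{\restriction}\beta$, then $q$ together with the coordinates $\ge\beta$ of $p$ is a common extension of $p$ and $q$. So $P_\beta$ is a complete subforcing of $P_\zeta$.

2) $p|\xi$ is a condition. It extends every condition below $\xi$ that $p$ extends.

3) Suppose $p$ is below $\xi$, $\alpha<\zeta$ and $\ell_\alpha(\max s)\le\xi$. Then some extension of $p$ below $\xi$ extends a member of $I_{\alpha,s}$ and agrees with $p$ on the coordinates $\ge\alpha$.

*Proof:* 1) The images of the tasks with coordinate $\ge\beta$ lie in $u^p$, where nothing changes.

2) By 3.3($\beta$), the witnesses for the remaining tasks are below $\xi$.

3) Extend $p{\restriction}\alpha$ in $P_\alpha$ to meet $I_{\alpha,s}$, cut the result down by (2), and apply (1). $\square_{3.4}$

**3.5 Definition:** A family $\langle p_x:x\in X\rangle$ of conditions is a *sunflower* if:

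(S1) the $u^{p_x}$ form a $\Delta$-system with root $u$, the $w^{p_x}$ form one with root $w$, and the $U^{p_x}$ agree on $u$;

(S2) for free $\alpha\in w$, the vertex sets of the $h^{p_x}_\alpha$ form a $\Delta$-system, on whose root these hypergraphs agree;

(S3) for each embedding coordinate $\alpha\in w$, the part of $f^{p_x}_\alpha$ with values in $u$ does not depend on $x$, and the remaining parts have pairwise disjoint domains;

(S4) no point of a *petal* $u^{p_x}\setminus u$ lies in $A_\alpha\cap A_{\alpha'}$ for distinct $\alpha,\alpha'\in w$.

If $\kappa$ is regular and uncountable, any $\kappa$ conditions include a sunflower of size $\kappa$. Use the $\Delta$-system lemma, noting that $f_\alpha(i)$ has only countably many possible values and determines $i$. For (S4), discard finitely many conditions.

**3.6 Lemma:** The members of a finite sunflower have a common extension.

*Proof:* Put $w^*=\bigcup_x w^{p_x}$ and $f^*_\alpha=\bigcup_xf^{p_x}_\alpha$. Call a point *old* if it lies in some $u^{p_x}$, or in $A_\alpha\cap A_{\alpha'}$ for distinct $\alpha,\alpha'\in w^*$. Call it *new* otherwise. There are finitely many old points, and a new point lies in at most one $A_\alpha$ with $\alpha\in w^*$. A set of points is *mixed* if no $u^{p_x}$ includes it.

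We go through the levels $\xi$ of the old points in increasing order. On reaching $\xi$ we have a condition $q$ below $\xi$ such that:

(i) $q$ extends every $p_x|\xi$ and contains all old points of level $<\xi$;

(ii) for $\alpha\in w^*$, the old values of $f^q_\alpha$ are exactly the values of $f^*_\alpha$ of level $<\xi$;

(iii) each mixed edge of $q$ consisting of old points is included in ${\rm Rang}f^*_\alpha$ for some $\alpha\in w$.

Every extension of $q$ below $\xi$ also satisfies (i)–(iii). We start with no points, coordinates $w^*$, and $h_\alpha=\bigcup_xh^{p_x}_\alpha$. This union is simplex-free by (S2) and $(*)$.

*Step 1: finding witnesses.* Suppose $i\in{\rm Dom}f^*_\alpha$ and $\ell_\alpha(i)=\xi$. Call $(\alpha,s)$ a *pending task* if $i\in s\subseteq{\rm Dom}f^q_\alpha\cup\{i\}$ and $|s|\in E$. Its image is computed using $f^q_\alpha\cup f^*_\alpha$.

Take the finitely many such $\alpha$ in decreasing order, and use 3.4(3) to extend $q$ below $\xi$ so that their pending tasks have witnesses. Treating $\alpha$ changes only coordinates $<\alpha$, so in the end all pending tasks have witnesses.

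*Step 2: adding the level.* Form $q^+$ by adding the old points of level $\xi$, and the values of the $f^*_\alpha$ of that level. Add as edges those edges of the $U^{p_x}$ whose highest level is $\xi$, and the images of the pending tasks with positive witnesses.

*Step 3: clause (e).* Let $\sigma$ be the image of a pending task $(\alpha,s)$.

If $\sigma$ is not mixed, then by (ii) and (S3), $(\alpha,s)$ is a task of some $p_x$. Its witness there is extended by $p_x|\xi$, hence by $q$. So the witness is positive iff $\sigma\in U^{p_x}$. In particular, pending tasks do not change the hypergraph on any $u^{p_x}$.

If $\sigma$ is mixed, it is not an edge of any $U^{p_x}$. Nor is it the image of another pending task. Indeed, if $\sigma$ has a new point, that point determines $\alpha$. Otherwise $\sigma\subseteq{\rm Rang}f^*_\alpha$, so $\alpha\in w$ and $\sigma$ meets two petals, and (S4) determines $\alpha$. Thus (e) and (iii) hold for $q^+$.

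*Step 4: legality.* Suppose $F$ is a $j$-simplex of $q^+$ with $j\in S$. It has a point $y$ of level $\xi$.

For $\alpha\in w^*$, $F$ is not included in ${\rm Rang}f^{q^+}_\alpha$. Otherwise, by Step 3, $q$ would extend positive witnesses for all its sides, and would force $\dot G_\alpha$ to be illegal.

If $F$ has a new point $y'$, then each side containing $y$ and $y'$ is the image of a pending task, for the unique $\alpha$ with $y'\in A_\alpha$. By $(*)$, $F\subseteq{\rm Rang}f^{q^+}_\alpha$, which is impossible.

So $F$ consists of old points. It is mixed, as the $U^{p_x}$ are legal. By (iii), every point of $F$ belongs to some $u^{p_x}$, so $F$ has points in two different petals. Each side containing both points lies in ${\rm Rang}f^*_\alpha$ for some $\alpha\in w$, and by (S4) it is always the same $\alpha$. By $(*)$ we get $F\subseteq{\rm Rang}f^*_\alpha$, hence $F\subseteq{\rm Rang}f^{q^+}_\alpha$, again impossible.

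So $q^+$ is a condition satisfying (i)–(iii) for the next level. After the last level we have a common extension. $\square_{3.6}$

**3.7 Conclusion:** Each $P_\zeta$ is c.c.c. The coordinates can be chosen so that every arity $r\ge3$ belongs to unboundedly many free coordinates, and $P$ forces
$$
2^{\aleph_0}=2^\lambda=\chi\quad\text{and}\quad{\rm univ}(\lambda,\mathbf K_{E,S})=1 .
$$

*Proof:* The chain condition follows from 3.5 and 3.6. As $|P_\zeta|\le\chi=\chi^\lambda$ and $\chi>\lambda$ is regular, the usual bookkeeping makes every legal hypergraph on $\lambda$ in the extension equal to some $G_\alpha$. The function $\ell_\alpha$ can always be chosen, since for each $i<\lambda$ the antichains $I_{\alpha,s}$ with $\max s\le i$ involve fewer than $\lambda$ points. The arithmetic follows from 3.1 by counting names.

The generic union $U$ of the $U^p$ is legal. By (e), the generic union $f_\alpha$ embeds $G_\alpha$ into $U$, provided it is total. So let $\alpha\in w^p$ and $i\notin{\rm Dom}f^p_\alpha$. Choose $y\in(\{\ell_\alpha(i)\}\times a_\alpha)\setminus u^p$. The condition with the single point $y$, the single coordinate $\alpha$ and $f_\alpha=\{(i,y)\}$ forms a sunflower with $p$. Now apply 3.6. $\square_{3.7}$

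## §4 What the forcing does not embed

**4.1 Lemma:** Assume:

(a) $\beta$ is a free coordinate of arity $r\notin S$;

(b) $\dot W$ is a $P_\beta$-name of an $r$-graph on $\lambda$;

(c) some $p\in P$ forces that $\dot g$ embeds $\dot H_\beta$ into $\dot W$.

*Then* there is $C<\omega$ with the following property. Consider a test of width $K$, and suppose that either the test is sparse or all members of $E$ are less than $r$. Then some $r$-graph on $X$ has score at least $2^{-CK^{r-1}}$. If $\dot W$ is forced to be simplex-free, this $r$-graph can be taken simplex-free.

*Proof:*

*Stage A: the sunflower.* For each $x<\lambda$ choose $p_x$ extending $p$, in which $x$ is a vertex of $h_\beta$, and which forces $\dot g(x)=\bar g(x)$ for some ordinal $\bar g(x)$. Pass to a sunflower of size $\lambda$ in which $|u^{p_x}|$ is a constant $c$, and no index $x$ lies in the root of the $h_\beta$'s.

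The petals are disjoint, so fewer than $\lambda$ of them reach below any given level. Hence we can choose an increasing $\omega$-sequence of indices whose petals lie above the root $u$, each entirely above the previous ones. Let $C=2^{rc+1}$.

Given a test, identify $X$ with a finite set of these indices, so that $X_1<\dots<X_K$. We use the notation of 3.6 for $\langle p_x:x\in X\rangle$.

Give each point of $u$ itself as its *label*. Give the $n$-th point of the petal of $x\in X_i$ the label $(i,n)$. The label of a set is the set of labels of its points. Call a subset of $\bigcup_xu^{p_x}$ *narrow* if it meets at least $2$ and at most $r-1$ petals, no two from the same $X_i$.

Let $t_i$ be the number of labels of narrow sets whose highest petal belongs to $X_i$. Then
$$
\sum_it_i\le2^{rc}K^{r-1}.
$$

*Stage B: many extensions with a common past.* We run the construction of 3.6 for all $z\in Z$ at once. Some $z$ are discarded on the way, and the others are *alive*. For embedding coordinates $\alpha\in w^*$ put
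$$
f^z_\alpha=f^*_\alpha\quad(\alpha<\beta),\qquad f^z_\alpha=\bigcup_{x\in Y_z}f^{p_x}_\alpha\quad(\alpha>\beta).
$$
On reaching the level $\xi$ we have, for each living $z$, a condition $q_z$ below $\xi$, with $w^*\subseteq w^{q_z}$, such that:

(i)$'$ $q_z$ extends $p_x|\xi$ for $x\in Y_z$, extends $(p_x|\xi){\restriction}\beta$ for all $x\in X$, and contains all old points of level $<\xi$;

(ii)$'$ clauses (ii) and (iii) of 3.6 hold, with $f^z_\alpha$ replacing $f^*_\alpha$ in (ii);

(iii)$'$ $h^{q_z}_\beta$ induces $H_z$ on $Y_z$;

(iv)$'$ $q_z{\restriction}\beta$ does not depend on $z$; in particular, all $q_z$ have the same points and edges;

(v)$'$ for $\alpha\in w^*$ above $\beta$, a new point is a value of $f^{q_z}_\alpha$ for at most one living $z$.

We start as in 3.6, except that in $q_z$ the edges of $H_z$ are added to $h_\beta$. This creates no simplex. Indeed, a simplex using such an edge has two vertices in $Y_z$. All sides containing both are edges of $H_z$, so by $(*)$ it would be a simplex of $H_z$.

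At level $\xi$, define the pending tasks of $z$ using $q_z$ and $f^z_\alpha$. Perform Step 1 in decreasing order of $\alpha$. For $\alpha>\beta$ treat each living $z$ in turn, and each time pass the enlarged $q_z{\restriction}\beta$ to the other living conditions by 3.4(1). For $\alpha<\beta$ work in the common part. Clause (v)$'$ persists, because an extension gives $f_\alpha$ only values outside the common set of points.

We discard members of $Z$ by two rules.

**Rule 1.** Suppose $\xi$ is the level of a point in the petal of $x$. After Step 1, each living $z$ with $x\in Y_z$ makes a *report*. This is the set of labels of the narrow images of those of its pending tasks which have coordinate $>\beta$ and a positive witness. Among these $z$, keep a largest class with the same report and discard the others.

**Rule 2.** When all levels of the petals of $X_i$ have been completed, keep a largest class of living $z$ for which the union of the reports made at these levels is the same.

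After Rule 1 we perform Step 2. Each living $q_z$ receives the values of level $\xi$ of its own $f^z_\alpha$. All of them receive the old points of level $\xi$ and the same edges. These are the edges of the $U^{p_x}$ with highest level $\xi$, and the images of the positive pending tasks of all living $z$. Call the results $q_z^+$. We must check that they are conditions.

*Stage C: clause (e).* Images which are not mixed are handled as in Step 3. That step also shows that a mixed image $\sigma$ determines its coordinate $\alpha$. If $\alpha<\beta$, the task and its witness are common to all $z$.

Let $\alpha>\beta$, and suppose $\sigma$ is the image of pending tasks of two living members $z\ne z'$. By (v)$'$, $\sigma$ consists of old points. The petals it meets are indexed in $Y_z\cap Y_{z'}$. By the hypothesis on the test there are fewer than $r$ of them, so $\sigma$ is narrow. By Rule 1 the two witnesses have the same sign. Thus (e) holds for every living $q^+_z$.

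*Stage D: legality.* Suppose the new common hypergraph has a $j$-simplex $F$ with $j\in S$, and let $y\in F$ have level $\xi$. As in Step 4, $F$ is not included in ${\rm Rang}f^{q_z^+}_\alpha$ for any living $z$ and $\alpha\in w^*$.

If $F$ had a new point, that point would determine $\alpha$, and also $z$ when $\alpha>\beta$. Then $(*)$ would give such an inclusion. So, as in Step 4, $F$ consists of old points, meets at least two petals, and is included in ${\rm Rang}f^*_\alpha$ for a unique $\alpha\in w$. Necessarily $\alpha>\beta$, and $y$ is the only point of $F$ of level $\xi$. We have also shown:

$(\otimes)$ There is no such simplex all of whose petals are indexed in $Y_z$ for one living $z$.

Every mixed side of $F$ containing $y$ is the image of a positive pending task of some living $z$, so its petals are indexed in $Y_z$. By $(\otimes)$, no side containing $y$ meets all the petals that $F$ meets. Hence the $j+1$ points of $F$ lie in $j+1$ different petals. Since $r\notin S$, there are two cases.

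*Case 1: $j>r$.* The test is then sparse. Two different sides containing $y$ share $j-1\ge r$ petals, so they come from the same living $z$. They cover $F$, contradicting $(\otimes)$.

*Case 2: $j<r$.* Any two points of $F$ lie with $y$ in a side, so the petals of $F$ belong to different sets $X_i$, and all sides are narrow. Let $y$ lie in the petal of $x\in X_i$, and fix a living $z$ with $x\in Y_z$. By Rule 1, the labels of all sides containing $y$ occur in the present report of $z$.

Let $\sigma=F\setminus\{y\}$, and let its highest point $y'$ lie in the petal of $x'\in X_{i'}$, where $i'<i$. The set $\sigma$ became an edge at the level of $y'$. So its label was reported by every $z'$ with $x'\in Y_{z'}$ that survived Rule 1 at that level. One such $z'$ is still alive, because a side containing $y$ and $y'$ comes from a living member. By Rule 2 for $X_{i'}$, the label of $\sigma$ was also reported by $z$.

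Thus the points in the petals of $Y_z$ that carry the same labels as the points of $F$ form a $j$-simplex. It contains $y$, contradicting $(\otimes)$.

So the $q_z^+$ are conditions, and the construction continues through all levels.

*Stage E: counting.* Fix $x\in X_i$. Each of the $t_i$ labels can be reported at only one level of the petal of $x$, namely that of the highest point of this petal which it names. So, over all levels of this petal, Rule 1 keeps at least a proportion $2^{-t_i}$ of the living $z$ with $x\in Y_z$. Each $Y_z$ meets $X_i$ exactly once, and Rule 2 loses at most another factor $2^{t_i}$. The final proportion of living $z$ is therefore at least
$$
4^{-\sum_it_i}\ge2^{-CK^{r-1}}.
$$

Extend the common final restriction $q_z{\restriction}\beta$ to some $q\in P_\beta$ deciding $\dot W$ on $\bar g[X]$. Let $W'$ consist of the $r$-element sets $e\subseteq X$ such that $q$ forces $\bar g[e]$ to be an edge of $\dot W$. By $(*)$, $\bar g$ is one-to-one on any simplex of $W'$. So $W'$ is simplex-free if $\dot W$ is forced to be.

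For each living $z$, 3.4(1) gives a common extension of $q$ and $q_z$. It forces that $\dot g$ is an embedding, that $\dot g$ agrees with $\bar g$ on $Y_z$, and that $\dot H_\beta$ induces $H_z$ on $Y_z$. Hence $W'$ induces $H_z$ on $Y_z$, and $W'$ has the required score. $\square_{4.1}$

## §5 Applications

**5.1 Proof of Theorem A:** Arrange 3.1 by 3.2, take $E=\{2,3,\dots\}$, and force with $P$ as in 3.7. Delete from the universal hypergraph the edges of unwanted sizes. This gives universal models for $T_S$, for $T_r$ when $r\in S$, and for $R_k$ when $k\notin S$. If $k\in S$, then $T_k$ has ${\rm IP}_{k-1}$, since $k$-partite $k$-graphs are simplex-free. So $R_k$ has a universal model by 1.3(3).

Let $r\ge3$ with $r\notin S$. Suppose that fewer than $\chi$ simplex-free $r$-graphs on $\lambda$ form a universal family. By the chain condition and the regularity of $\chi$, they all lie in the extension by $P_\beta$, for some free $\beta$ of arity $r$. One of them embeds $H_\beta$. Choose a $P_\beta$-name for it which is forced to be simplex-free, and let $C$ be given by 4.1. For large $L$,
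$$
3\cdot2^{-L^r}<2^{-C((r+1)L)^{r-1}} .
$$
So 4.1 contradicts 2.3(2). Hence ${\rm univ}(\lambda,T_r)=\chi=2^\lambda$. $\square_{5.1}$

**5.2 Proof of Theorem B:** Take $E=\{2,\dots,k\}$ and $S=\emptyset$. By 3.7, $R_k$ has a universal model in $\lambda$. Put $r=k+1$. All members of $E$ are less than $r$, so 4.1 applies to every test. Arguing as in 5.1, with 2.3(1) in place of 2.3(2), we get ${\rm univ}(\lambda,R_{k+1})=\chi$. By 1.3(3), ${\rm univ}(\lambda,T)\ge\chi$ for every $T$ with ${\rm IP}_k$ and $|T|\le\lambda$. $\square_{5.2}$

**5.3 Conclusion** (ZFC):

1) For $S,S'\subseteq\{3,4,\dots\}$, we have $T_S\le_{\rm univ}T_{S'}$ *iff* $S\subseteq S'$.

2) The $\aleph_0$-categorical supersimple theories of SU-rank one fall into $2^{\aleph_0}$ classes under $\le_{\rm univ}$. They include an antichain of size $2^{\aleph_0}$ and a chain ordered like the reals.

3) $R_2<_{\rm univ}R_3<_{\rm univ}\cdots$, and $R_r<_{\rm univ}T_r$ for $r\ge3$.

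*Proof:* For $\lambda=\aleph_1$ and $\chi=\aleph_2$, Remark 3.2 needs only $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. These can be forced over any universe, so the extensions of 5.1 and 5.2 are always available.

1) One direction is 1.3(2). If $r\in S\setminus S'$, apply 5.1 to $S'$. There $T_{S'}$ has a universal model and $T_r$ has none, so $T_S$ has none.

2) This follows from (1) and 1.3(1).

3) The inequalities follow from 1.3(3). They are strict by Theorem B, and by Theorem A with $S=\emptyset$. $\square_{5.3}$

**5.4 Discussion:** 1) The hypothesis $r\notin S$ enters only in Stage D. Simplices of higher arity are controlled by the sparseness of the test, and those of lower arity by the reports. At arity exactly $r$ neither argument applies. This is why the pattern $S$ can be arbitrary.

2) All our separations occur below the continuum, and the count uses finite conditions. We have not obtained them at cardinals satisfying $\lambda=\lambda^{\aleph_0}$.

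**5.5 Question:** Is Theorem A consistent for $\lambda=\aleph_2$ with CH and $2^{\aleph_1}>\aleph_2$, in place of $2^{\aleph_0}=\chi$?
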